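\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{The Cucker--Smale equation: formation of Dirac masses from absolutely continuous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cucker--Smale particles with the communication weight $|x|^{-\alpha}$, $\alpha\in(0,\frac12)$, can stick together in finite time. Mucha and Peszek constructed global measure-valued solutions of the associated kinetic equation and asked whether sticking can create Dirac masses out of a regular distribution. We show that it can, for absolutely continuous data, in every dimension $d\ge2$ and for every $\alpha\in(0,\frac12)$. We construct a compactly supported probability density of finite entropy and a global weak solution starting from it, in which all but an arbitrarily small fraction of the mass condenses in finite time into finitely many atoms. The part of the datum that condenses is bounded. The remaining light part crosses it and drives an infinite cascade of splitting, cooling and merging.
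\end{abstract}

\section{Introduction}

In the flocking model of Cucker and Smale \cite{CS}, agents of masses $m_i$ obey
\begin{equation}\label{cs}
\dot x_i=v_i,\qquad \dot v_i=\sum_jm_j\psi(x_i-x_j)(v_j-v_i),
\end{equation}
and a large population is described by the kinetic equation
\begin{equation}\label{kin}
\partial_tf+v\cdot\nabla_xf+{\rm div}_v[F(f)f]=0,\qquad F(f)(x,v)=\int\psi(x-y)(w-v)\,f(dy,dw),
\end{equation}
with $x,v\in\R^d$. If $\psi$ is bounded and Lipschitz, then $f$ is transported by a bi-Lipschitz flow \cite{HL}, and a density remains a density. We are concerned with the singular weight
\begin{equation}\label{psi}
\psi(x)=|x|^{-\alpha}.
\end{equation}
For $\alpha\ge1$ the particles in \eqref{cs} never collide \cite{CCMP}. For $\alpha<1$ they can meet with equal velocities and then travel as one \cite{P1,P2}. Mucha and Peszek \cite{MP} proved that for $\alpha<\frac12$ equation \eqref{kin} has a global solution for every compactly supported measure, and that finite sums of atoms remain atomic. They left open whether atoms can be \emph{created} from a regular distribution. They compared this with polymerization and with the collapse known for aggregation equations \cite{CDFLS}.

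Let us recall what is known. Carrillo, Choi and Hauray \cite{CCH} showed that a datum in $L^1\cap L^p$ with compact support and $(\alpha+1)p'<d$ has a solution in the same class for a short time. Bresch, Duerinckx and Jabin \cite{BDJ} proved propagation of chaos for as long as the limit is regular. On the line the equation reduces to one of first order \cite{CZ}, and so does a matrix-valued variant in any dimension \cite{PP}. Rough bounded weights are treated in \cite{Sh}. For $\alpha\ge d$ solutions are monokinetic \cite{FP}, which is concentration in the velocity alone. The results closest to the question concern concentration of mass in the Euler-alignment system, for unidirectional flows \cite{LLST} and on the line \cite{LT}. There the datum is monokinetic, so it is already singular in phase space. We know of no earlier example in which a density on $\R^{2d}$ produces an atom under \eqref{kin}.

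There are good reasons to doubt that this can happen. Two particles stick only if their relative velocity is a specific function of their relative position, a condition of codimension $d$. Along a characteristic, the phase volume shrinks at the rate $d\,\psi*\rho$, where $\rho$ is the spatial density. One must therefore expect $\int\psi*\rho\,dt$ to diverge on a set of trajectories of \emph{positive mass}, which is much more than a blow-up at a point. For $d=1$ the phenomenon is indeed impossible (Remark \ref{oned}).

\subsection{Main goal: creation of atoms}

We prove that for $d\ge2$ atoms do arise from absolutely continuous data, in the whole range of exponents and in the class of solutions of \cite{MP}. The solution consists of a heavy \emph{core}, which condenses, and of light \emph{projectiles}. A projectile flying past a cluster gives it a shear impulse. The construction needs infinitely many deformations of order one, and to deform a cluster takes projectiles at least as heavy as the cluster itself. The main idea is to place the clusters on a Cantor-like set in which many of them are collinear. One projectile then serves many clusters, and the total mass of the projectiles is small.

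Some ingredients are borrowed. Lemma \ref{pes} is the integration by parts of Peszek \cite{P2}, also used in \cite{MP}. Lemma \ref{lin} combines alternating gradient focusing \cite{CLS} with a standard argument from control theory on Lie groups \cite{JS}. Infinitely many rearrangements on shrinking scales in finite time go back to \cite{Ai,De}. Cascades of collisions constructed backward in time appear for sticky particles in \cite{BN}.

Section \ref{s2} contains the notation and tools. In Section \ref{s3} we state the theorem and outline the proof. In Section \ref{s4} we design the forces that should act on the core. In Section \ref{s5} we produce them with projectiles and construct the solution. The lemmas of Section \ref{s2} are proved in Appendix \ref{app}.

\section{Preliminaries and notation}\label{s2}

From now on $d\ge2$ and $0<\alpha<\frac12$. We put $\psi_\epsilon(x)=(|x|^2+\epsilon^2)^{-\alpha/2}$ and $\Q=[-1,1]^{2d}$, and we use the convention $\infty\cdot0=0$. For a unit vector $\theta$, $\pi_\theta$ is the orthogonal projection onto $\theta^\perp$.

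\subsection{Measure-valued solutions}

\begin{defi}\label{def}
A family $(f_t)_{t\in[0,T]}$ of measures on $\R^{2d}$ is a \emph{weak solution} of \eqref{kin} if:
\begin{enumerate}
\item $f_t$ is the image under $x(\cdot)\mapsto(x(t),\dot x(t))$ of a finite nonnegative measure on a bounded subset of $C^{1,1-\alpha}([0,T];\R^d)$;
\item $\int_0^T\!\iint\psi(x-y)^2|v-w|^2\,df_t\,df_t\,dt<\infty$;
\item equation \eqref{kin} holds in the sense of distributions.
\end{enumerate}
\end{defi}

Such an $f$ meets all the requirements of \cite[Definition 2.3]{MP}. Point 1 gives weak continuity, bounded support and local propagation of the support. Point 2 gives integrability of the force and $\partial_tf\in L^2(0,T;(C^1)^*)$.

\begin{lem}\label{pes}
Let $0<\beta<1$, and let $Z\in W^{2,1}(I;\R^d)$ satisfy $|\dot Z|\le R$. For all $\epsilon>0$,
\[
\int_I\frac{|\dot Z|^2\,dt}{(|Z|^2+\epsilon^2)^{\beta/2}}\le C_{R,\beta}(1+\|\ddot Z\|_{L^1})|I|^{1-\beta},\qquad
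\int_I\psi_\epsilon(Z)|\dot Z|\,dt\le C_R(1+\|\ddot Z\|_{L^1})^{1/2}|I|^{1-\alpha}.
\]
\end{lem}

\begin{lem}\label{comp}
Let $\Pi_K$ be measures of bounded mass on curves $x\in W^{2,1}(0,T)$ with uniformly bounded positions and velocities. Let $f^K_t$ be their images in phase space. Suppose that each curve solves $\ddot x=F_{\epsilon_K}(f_t^K)(x,\dot x)+\varphi$, where $F_\epsilon$ is the force with the weight $\psi_\epsilon$. If $\epsilon_K\downarrow0$ and $\|\varphi\|_{L^1}\to0$ uniformly over the curves, then a subsequence of $f^K_t$ converges weakly, for every $t$, to a weak solution.
\end{lem}

We will work with time reversed. The equation of motion then reads
\begin{equation}\label{rev}
\ddot x=\int\psi(x-y)(\dot x-w)\,f_t(dy,dw).
\end{equation}
Its vector field has divergence $d\,\psi*\rho\ge0$, so for smooth weights densities decrease along the flow. Both \eqref{kin} and \eqref{rev} keep their form in units of mass $M$, length $D$ and time $D^\alpha/M$.

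\subsection{Shear forces}

A \emph{shear} along $\theta$ is a force $\theta\,g(t,\pi_\theta x)$, and the scalar function $g$ is its \emph{profile}. By the next lemma, a shear is, up to a constant, the force exerted in \eqref{rev} by two steady streams with velocities $\pm\theta$ and fluxes $\nu_\pm$.

\begin{lem}\label{flux}
Let $g\in C^{3d}(\theta^\perp)$ be supported in the ball $B(y_0,h)$, and put $[g]=\max_{m\le3d}h^m\|\nabla^mg\|_\infty$. There is a continuous function $\nu$ on $\theta^\perp$, depending linearly on $g$, such that
\[
|\nu(y)|\le C[g]h^{\alpha-d}(1+|y-y_0|/h)^{\alpha+1-2d},\qquad\|\nu\|_{L^1}\le C[g]h^{\alpha-1},
\]
and, for all $x,x'\in\R^d$,
\begin{equation}\label{rep}
g(\pi_\theta x)-g(\pi_\theta x')=-\int_{\theta^\perp}\nu(y)\int_\R\big[\psi(x-y-s\theta)-\psi(x'-y-s\theta)\big]\,ds\,dy .
\end{equation}
The inner integral is $O(|x-x'|^{1-\alpha})$ and depends on $x,x'$ only through $\pi_\theta x,\pi_\theta x'$.
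\end{lem}

Fix unit vectors $\bar\theta_0,\dots,\bar\theta_d$ with nonzero first coordinates, any $d$ of which are independent. A \emph{shared force} is a sum of $d+1$ shears along given directions close to $\bar\theta_0,\dots,\bar\theta_d$. The matrices $\theta\otimes\xi$, with $\theta$ one of these directions and $\xi\perp\theta$, span all traceless matrices. Indeed, the transpose of a matrix orthogonal to all of them has the $d+1$ directions as eigenvectors, and is therefore scalar. So on any ball, $x\mapsto Gx$ with ${\rm tr}\,G=0$ is a shared force.

\begin{lem}\label{lin}
Every $\mathsf A\in SL(2d,\R)$ is the flow map in $(x,\dot x)$, over some time interval, of $\ddot x=G(t)x$ with $G$ piecewise constant and traceless. The duration and $\sup|G|$ are bounded when $\mathsf A$ ranges over a compact set.
\end{lem}

\begin{lem}\label{move}
Let $0<\delta<1$ and $n\le\Lambda$. Let $(z_i)_{i\le n}$ and $(z_i')_{i\le n}$ be points of $\R^{2d}$ of norm at most $\Lambda$. Assume that in each family the first coordinates are at least $2+2\delta$ apart. Then there is a shared force, acting for a time at most $C$, whose flow translates each cube $z_i+(1+\frac\delta2)\Q$ onto $z_i'+(1+\frac\delta2)\Q$.

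At all intermediate times the flow is affine on each cube, its linear part and the inverse of that part are bounded by $C$, and the cubes stay in the ball of radius $C\Lambda$. The profiles are supported in balls of radius $C\Lambda$ and have $C^{3d}$ norms at most $C(\Lambda/\delta)^C$.
\end{lem}

\section{Main result}\label{s3}

\begin{theo}\label{main}
Let $d\ge2$, $0<\alpha<\frac12$ and $0<\kappa<1$. There exist a compactly supported probability density $f_0$ on $\R^{2d}$ and a weak solution $(f_t)_{t\ge0}$ of \eqref{kin}, \eqref{psi} starting from $f_0$ such that:
\begin{enumerate}[(i)]
\item $\int f_0|\log f_0|<\infty$, and $f_0=f_0'+f_0''$ with $f_0',f_0''\ge0$, $f_0'\in L^\infty$ and $\int f_0''\le\kappa$;
\item there are finitely many curves $x_1,\dots,x_N$ such that
\[
f_t\ \ge\ \frac{1-\kappa}N\sum_{i=1}^N\delta_{x_i(t)}\otimes\delta_{\dot x_i(t)}\qquad\text{for all }t\ge1 .
\]
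\end{enumerate}
\end{theo}

\begin{rem}
In particular, no a priori estimate can propagate entropy, uniform integrability or absence of atoms globally in time for all weak solutions. The theorem has two limitations. We obtain no $L^\infty$ bound for the light part $f_0''$, and whether bounded or smooth data can produce atoms remains open. We also do not claim that the solution is unique.
\end{rem}

\begin{rem}\label{oned}
The assumption $d\ge2$ is necessary. On the line, $v+\Psi*\rho_t(x)$ with $\Psi(x)=x|x|^{-\alpha}/(1-\alpha)$ is constant along characteristics, which is the basis of \cite{CZ,PP}. Its distribution has no atoms if $f_0$ is a density, so $f_t$ has none.
\end{rem}

We solve \eqref{rev}, starting from atoms and ending with a density. First the atoms \emph{explode} into pairs, infinitely often in finite time, and become a dust at rest on a Cantor set. Then the dust is assembled, scale by scale, into boxes in phase space. At each scale the boxes are put on a ring, where their mutual interaction \emph{heats} them, that is, multiplies their volume. They are then packed almost without gaps into larger boxes. The proof has the following steps.

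\begin{description}
\item[Step 1.] We fix the scales and the Cantor geometry.
\item[Steps 2--3.] We design the forces for one explosion and for one heating.
\item[Step 4.] We replace the forces by projectiles. These disturb the geometry, so we aim them relative to unknown moving frames.
\item[Step 5.] We show that the projectiles produce the intended relative impulses.
\item[Step 6.] We show that the core behaves as designed.
\item[Step 7.] Schauder's theorem makes frames, core and projectiles consistent, for a cascade of finite depth $K$.
\item[Step 8.] We let $K\to\infty$.
\end{description}

\section{Proof of Theorem \ref{main} (design of the forces)}\label{s4}

\step{Step 1. Scales and geometry.} Put
\begin{equation}\label{scales}
M_k=2^{-k},\qquad D_k=(k!)^{-20/\alpha},\qquad B_k=M_kD_k^{-\alpha},\qquad\text{so that}\quad B_{k-1}/B_k=2k^{-20}.
\end{equation}
The \emph{units of level $k$} are the mass $M_k$, the length $D_k$ and the time $1/B_k$. A quantity is \emph{polynomial} if it is $O(k^C)$, and \emph{negligible} if it is $O(D_k^c)$ for some fixed $c>0$. Polynomial quantities, the number $2^k$, and the ratios $D_j/D_k$ with $|j-k|\le C\sqrt k$ are all at most $D_k^{-o(1)}$. Multiplication by them therefore preserves negligibility.

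Group the levels into \emph{blocks} according to the value of $b(k)=\lfloor\sqrt k\rfloor$. For each $\bar\theta_i$ fix a plane containing it. Let $\theta_b$ be $\bar\theta_{b\bmod(d+1)}$ rotated in its plane by the angle $1/b$. Fix also a basis of unit vectors $\omega_1,\dots,\omega_d$, none of them parallel to any $\bar\theta_i$. Take a large integer $b_0$ and set
\[
k_1=(b_0-d-1)^2,\qquad k_0=b_0^2 .
\]
All levels below are at least $k_1-1$, so ``$k$ large'' means ``$b_0$ large''. Constants never depend on $k$, $b_0$ or the depth $K$. If $\theta$ is one of the $\omega_l$, or one of the $\theta_b$ with $b\ne b(j)$, then
\begin{equation}\label{angle}
|\pi_\theta\theta_{b(j)}|\ge c/j .
\end{equation}

A \emph{word of level $k$} is a sequence $\sigma=(\sigma_{k_1},\dots,\sigma_{k-1})$ of signs. Its children are $\sigma+$ and $\sigma-$. The core has mass $M_{k_1}$. It is divided into nested \emph{cells} indexed by words, and a cell of level $k$ has mass $M_k$. The cell $\sigma$ will be located near $\sum_j\sigma_jD_j\theta_{b(j)}$, up to a drift.

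At a level $k\ge k_0$ we use two kinds of forces. They are described in the units of level $k$, as functions of the position $\xi$ relative to the center of a cell.
\begin{itemize}
\item A shared force $u_k(t,\xi)$, the same in all cells, with the directions $\theta_{b(k)-1},\dots,\theta_{b(k)-d-1}$.
\item \emph{Individual} forces
\begin{equation}\label{ind}
\sum_{l=1}^dq^l(t)\,\omega_l\,\chi\big(\pi_{\omega_l}(\xi-p)/h\big).
\end{equation}
Here $\chi$ is a smooth cutoff equal to $1$ on the ball of radius $\frac12$ and supported in the unit ball. Near the \emph{site} $p$ this force equals the \emph{amplitude} $q=\sum_lq^l\omega_l$, which may vary from cell to cell.
\end{itemize}

\step{Step 2. The explosion stage.} We use the units of level $k$ and write $\theta=\theta_{b(k)}$. Two isolated atoms of mass $\frac12$ at $\pm z$ obey $\ddot z=|2z|^{-\alpha}\dot z$.

Let $r(t)=0$ on $[0,1]$. For $t>1$ let $r$ be the positive solution of
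\[
\dot r=2^{-\alpha}r^{1-\alpha}/(1-\alpha),\qquad r(1)=0,
\]
up to the time $t_2$ at which $r=\frac12$. Then $z=r\theta$ solves the two-body equation. Let $t_1$ be the time at which $r=\frac14$. Continue $r$ smoothly, with values in $[\frac12,1]$, up to $t_3=t_2+1$, so that $r(t_3)=1$ and $\dot r(t_3)=0$.

The stage lasts from $0$ to $t_3$. No force is applied before $t_2$. On $[t_2,t_3]$ we take, for $|\xi|\le2$,
\[
u_k(t,\xi)=\frac{\ddot r-(2r)^{-\alpha}\dot r}{r}\,G\xi,\qquad{\rm tr}\,G=0,\quad G\theta=\theta,\quad|G|\le C .
\]
Then $\pm r(t)\theta$ is an exact motion of an isolated pair during the whole stage. On $[t_2,t_3]$ we also allow individual forces at the sites $\pm r(t)\theta$, with
\begin{equation}\label{q1}
|q(t)|\le k^{-10}.
\end{equation}
Their width $h$ is a constant, so small that the force of one site vanishes near the other.

\step{Step 3. The heating stage.} Since $\alpha<\frac12$, we can fix $a$ with
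\[
2<3-2\alpha<a<1/\alpha .
\]
Let $n=n_k$ be the power of $2$ in $[k^A,2k^A)$, where the constant $A$ is chosen below. In the units of level $k$ put
\[
\delta=k^{-2},\qquad\ell_k=n^{-4a-2},\qquad U_k=n^{2a+2},\qquad Q_k=[-\ell_k,\ell_k]^d\times[-U_k,U_k]^d .
\]
The objects $\ell_{k-1}$ and $Q_{k-1}$ are defined in the units of level $k-1$ and converted when needed. The \emph{row} of level $k$ is the family of boxes
\[
(4i\ell_{k-1}e_1,0)+Q_{k-1},\qquad1\le i\le n_{k-1}/2 .
\]

The stage turns two rows of level $k+1$ into one row of level $k$. Its $n$ \emph{input boxes} are $(\pm\theta_{b(k)}+4i\ell_ke_1,0)+Q_k$ with $1\le i\le n/2$. To get the $n$ \emph{output boxes}, cut each box of the row of level $k$ across the first coordinate into $2n_k/n_{k-1}\in\{2,4\}$ equal slabs, and shrink each slab about its center by the factor $1-\delta$. Define $\Theta$ by requiring that an output box have volume $\Theta^d|Q_k|$. Then $\Theta$ is comparable to $k^{20(2-\alpha)/\alpha}$.

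Below, $C_0$ denotes exponents that do not depend on $A$.

\begin{lem}\label{prog}
There are a constant $C_*$, a stage of duration between $c$ and $C\log k$, a subinterval $\HH$ of it, a number $\lambda\in[c,C]$, a shared force $u_k$ and affine maps $\Phi_i(t)$ of $\R^{2d}$, $i\le n$, with the following properties.
\begin{enumerate}[(a)]
\item The profiles of $u_k$ are supported in the ball of radius $C_*$ and have polynomial $C^{3d}$ norms. The set $\Phi_i(t)\Q$ starts as the $i$th input box and ends as the $i$th output box. For $\zeta\in(1+\frac\delta2)\Q$, the curve $(\xi,\dot\xi)=\Phi_i(t)\zeta$ stays in $|\xi|\le C_*$, has polynomial speed, and solves
\begin{equation}\label{model}
\ddot\xi=\lambda1_\HH(t)\dot\xi+u_k(t,\xi).
\end{equation}
The matrix $(\nabla\Phi_i)^{-1}$ has polynomial norm and polynomial total variation in $t$.
\item The complement of $\HH$ has length at most $C(\ell_k/U_k)\log k$. On it the speeds are at most $k^{C_0}U_k/\ell_k$. The matrix ${\rm diag}(\ell_kI,U_kI)^{-1}\nabla\Phi_i$ and its inverse are bounded there by $k^{C_0}$.
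\item There is a regular polygon $p_1,\dots,p_n$ of radius comparable to $1$ with $\lambda=\frac1n\sum_{j\ne i}\psi(p_i-p_j)$. Its projections along the shared directions and along the $\omega_l$ are $cn^{-2}$-separated.

On $\HH$ we have $\Phi_i(t)0=(p_i,0)$. There are positive functions $\ell(t),U(t)$ such that ${\rm diag}(\ell(t)I,U(t)I)^{-1}\nabla\Phi_i$ and its inverse are bounded by $C$. With $L=\Theta^{1/2}n^{-a}$,
\[
\ell(t)\le CL,\qquad\int_\HH U(t)\,dt\le CL,\qquad\int_\HH\ell(t)^{-\alpha}dt\le C\Theta L^{-\alpha}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put the polygon in the plane of $e_1,e_2$, with vertices at the angles $\phi+2\pi i/n$. For a unit vector $e$ of this plane at the angle $\phi_e$, the number $|e\cdot(p_i-p_j)|$ is comparable to
\[
|\sin(\pi(i-j)/n)|\;|\sin(\phi-\phi_e+\pi(i+j)/n)| .
\]
We can choose $\phi$ so that this is at least $cn^{-2}$, for all $i\neq j$, for any $2d+2$ given vectors $e$. We use $e_1$ and, for each of the $2d+1$ directions, a vector orthogonal to it. For the radius $R$ we have $\lambda=\lambda_1R^{-\alpha}$, where $\lambda_1$ is comparable to $1$.

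The stage has four parts.

\emph{First part.} In the length unit $\ell_k$ and the velocity unit $U_k$, apply Lemma \ref{move} with $\Lambda=C/\ell_k$. It translates the input boxes to $(p_i,0)+Q_k$.

\emph{Second part.} This is $\HH$. Count $t$ from its beginning and put $s=(e^{\lambda t}-1)/\lambda$. Then \eqref{model} becomes $d^2\xi/ds^2=e^{-2\lambda t}u_k$, and $d\xi/ds=e^{-\lambda t}\dot\xi$.

In the time $s$, use Lemma \ref{lin} around every $p_i$ to apply $m$ times the map ${\rm diag}(2I,\frac12I)$ and then $m$ times its inverse. Each application is made in the current units $(2^j\ell_k,2^{-j}U_k)$, and lasts a time comparable to $4^j\ell_k/U_k$. The total duration $S$ is comparable to $4^m\ell_k/U_k$. Choose the least $m$ with $1+\lambda_1S\ge\Theta$, and then $R\in[1,C]$ with $1+\lambda S=\Theta$. In the time $t$, the net effect on each box is ${\rm diag}(I,\Theta I)$, and $|\HH|=\lambda^{-1}\log\Theta$.

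Since $\ell_kU_k=n^{-2a}$, the largest size $2^m\ell_k$ is comparable to $L$. Take $\ell(t)=2^j\ell_k$ and $U(t)=e^{\lambda t}2^{-j}U_k$. The integral bounds in (c) follow by summing geometric series, since $ds=e^{\lambda t}dt\ge dt$. For large $A$ we have $L\ll n^{-2}$. The projections of the boxes are then separated, so cutoffs of width $cn^{-2}$ combine the forces $G(t)(\xi-p_i)$ into one shared force.

\emph{Third and fourth parts.} Use the units $(\ell_k,\Theta U_k)$. Let $\mathsf A$ be the positive diagonal matrix that takes $\Q$ to a translate of an output box. It has determinant $1$, and $|\mathsf A^{\pm1}|\le k^{C_0}$. The preimages of the output boxes under $\mathsf A$ are translates of $\Q$. Their centers have norm at most $Cn$, and the first coordinates of the centers are at least $2/(1-\delta)$ apart. Move the boxes there by Lemma \ref{move}. Then apply $\mathsf A$ to the whole cell, by using Lemma \ref{lin} $O(\log k)$ times for a bounded root of $\mathsf A$.

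The remaining bounds in (a) and (b) follow from those in Lemmas \ref{lin} and \ref{move}.
\end{proof}

On $\HH$ we allow individual forces at the sites $p_i$, with
\begin{equation}\label{q2}
|q(t)|\le C_1U(t).
\end{equation}
Here $C_1$ is a constant such that $C_1U(t)/\lambda$ bounds the speeds in (a) on $\HH$. The width is $h=c'n^{-2}$, so that the force of one site vanishes near the others. We fix $A$ so large that, for the finitely many exponents $C_0$ that occur and for large $k$,
\begin{equation}\label{A}
k^{C_0}\big(n^{3-2\alpha-a}+n^{a\alpha-1}\big)\le k^{-6}.
\end{equation}

\section{Proof of Theorem \ref{main} (construction of the solution)}\label{s5}

We arrange the stages along nested intervals $T_k=[t_k^-,t_k^+]$, $k\ge k_0$, which shrink to a point. The explosion of level $k$ occupies $[t_k^-,t_{k+1}^-]$. The heating of level $k$ occupies $[t_{k+1}^+,t_k^+]$. For $k<k_0$ put $T_k=T_{k_0}$ and $t^\pm_k=t^\pm_{k_0}$. In all cases $|T_k|\le C\log k/B_k$.

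Fix a depth $K>k_0$. Put $\eta=1/K$ and $\epsilon=D_K^2\,r(1+\eta)$. Until Step 8 the weight is $\psi_\epsilon$, and only the stages of levels $k_0\le k<K$ are used.

\step{Step 4. Frames and projectiles.} An \emph{admissible triple} $(c,q,Y)$ consists of frames, amplitudes and projectiles, as follows.

\emph{Frames.} For each word $\sigma$ of level $k\le K$ there is a curve $c_\sigma\in C^1(T_k)$. The frame of the empty word starts at rest at the origin. For a child $\tau=\sigma\pm$ write
\[
c_\tau=c_\sigma\pm D_k\theta_{b(k)}+e_\tau\qquad\text{on }T_{k+1}.
\]
With $\gamma=\alpha/10$, we require that $e_\tau=\dot e_\tau=0$ at $t_{k+1}^-$ and that
\begin{gather}
\int_{T_{k+1}}|\dot e_\tau|\le D_k^{1+\gamma},\qquad\sup|\dot e_\tau|\le D_k^{1-\alpha},\qquad|\dot e_\tau(t_{k+1}^+)|\le D_k^{1-\alpha+\gamma},\label{F1}\\
|\dot c_\sigma(t)-\dot c_\sigma(s)|\le|t-s|^{1-\alpha}.\label{F2}
\end{gather}
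Consequently, if two words of level $k$ first differ at the index $j$, then on $T_k$
\begin{equation}\label{geo}
c_\sigma-c_{\sigma'}=\pm2D_j\theta_{b(j)}+O(D_{j+1}),\quad|\dot c_\sigma-\dot c_{\sigma'}|\le CD_j^{1-\alpha},\quad\int_{T_k}|\dot c_\sigma-\dot c_{\sigma'}|\le CD_j^{1+\gamma}.
\end{equation}

\emph{Amplitudes.} For each stage, each cell of its level and each site there is a continuous function $q(t)$ obeying \eqref{q1} or \eqref{q2}.

Frames and amplitudes define an \emph{intended field} $u(t,x)$. Consider a stage of level $k$ and one of its shared directions $\theta_b$. A \emph{line} is a class of words of level $k$ that agree outside the block $b$. It contains at least $2^{\sqrt k}$ words. In each line choose one word $\tau$, and center at $c_\tau(t)$ one copy of the shear of $u_k$ along $\theta_b$. Center the individual forces of each cell at its own frame. The field $u$ is the sum of all these shears, and $u=0$ on $T_K$.

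Suppose that $\sigma$ and $\tau$ lie in the same line. They first differ at an index $j\ge k-C\sqrt k$, so $|\pi_{\theta_b}(c_\sigma-c_\tau)|\le CD_j^{1+\gamma}$. This is negligible in the units of level $k$. Suppose instead that they lie in different lines, and let $j$ be the first index outside the block at which they differ. By \eqref{angle} and \eqref{F1}, $|\pi_{\theta_b}(c_\sigma-c_\tau)|\ge cD_j/j\ge kD_k$. The same lower bound holds for the projections of any two distinct frames along $\omega_l$. Hence, in the units of level $k$ and for bounded $\xi$,
\begin{equation}\label{local}
u(t,c_\sigma+\xi)=u_k(t,\xi)+(\text{individual forces of }\sigma)+\text{negligible}.
\end{equation}

\emph{Projectiles.} Let $\theta g(t,\pi_\theta(x-c_\tau(t)))$ be one of the shears that make up $u$, of level $k$. Let $\nu_t$ be given by Lemma \ref{flux}. Projectiles for this shear are labeled by
\begin{itemize}
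\item a sign $\pm$ and a launch time $t_0$ at which the shear is in use;
\item an offset $y\in\theta^\perp$ with $|y|\le D_k^{9/10}$;
\item parameters $y'\in[0,D_k]$ and $w\in\R^d$ with $|w|\le D_k$.
\end{itemize}
Their mass is $(\nu_{t_0}(y))_\pm\,dy\,dt_0$ times the uniform probability measure in $(y',w)$. Each projectile has a path $Y$ on the whole of $T_{k_0}$, with
\begin{gather}
Y(t_0)=c_\tau(t_0)+y+y'\theta,\qquad\dot Y(t_0)=\dot c_\tau(t_0)\pm\theta+w,\label{launch}\\
\int_I|\ddot Y|\le|I|^{1-\alpha}\quad\text{for all intervals }I.\label{Y}
\end{gather}
The unknown is $\ddot Y$, a continuous function of time and label. Admissible triples form a nonempty closed convex set in a product of spaces $C^1$ and $C^0$.

We now count the mass of the projectiles of level $k$. There are $M_{k_1}/M_k$ cells. The shared forces cost $k^CM_k$ per line, hence at most $k^C2^{-\sqrt k}M_{k_1}$ in total. The individual forces cost $Ck^{-10}M_k$ per cell in an explosion. In a heating stage they cost, per cell,
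\[
Cn\,(n^{-2})^{\alpha-1}\Big(\int_\HH U\Big)M_k\le Cn^{3-2\alpha}LM_k\le Ck^{-6}M_k .
\]
Therefore
\begin{equation}\label{mass}
\text{the projectiles of level $k$ have mass at most }k^{-4}M_{k_1}.
\end{equation}
They are launched at a rate of at most $D_k^{-\alpha-o(1)}$ per unit time. By the decay of $\nu$, the mass discarded by the restriction $|y|\le D_k^{9/10}$ is at most $D_k^{1/10}$.

\step{Step 5. The projectiles produce the intended impulses.} Let $F^Y(t,x,v)$ be the force in \eqref{rev} generated by all projectiles. For a curve $X$ put
\[
\E[X](t)=F^Y(t,X,\dot X)-u(t,X).
\]
We say that $X$ \emph{accompanies} a word $\sigma$ of level $j$ if $|X-c_\sigma|\le(C_*+2)D_j$ and $|\dot X-\dot c_\sigma|\le D_j^{1-\alpha}$. Polynomial speeds in the units of level $j$ satisfy the second condition, since the unit of speed is $2^{-j}D_j^{1-\alpha}$. Put $\varrho_j=D_j^{4/5}$.

\begin{lem}\label{far}
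Let $X$ accompany a word $\sigma$ of level $j$ at a time $t\in T_j$. Let $Y$ be a projectile of level $i$ launched at $t_0$. If $s=|t-t_0|\ge\varrho_{\min(i,j)}$, then $|X(t)-Y(t)|\ge cs/\log(2+1/s)$.
\end{lem}

\begin{proof}
Let $l=\min(i,j)$, and let $\sigma',\tau'$ be the ancestors of level $l$ of $\sigma$ and of the word $\tau$ in \eqref{launch}. We have $D_l^{9/10}\le s^{9/8}$. So \eqref{F1}, \eqref{F2} and \eqref{Y} give
\[
X(t)-Y(t)=c_{\sigma'}(t)-c_{\tau'}(t)\mp(t-t_0)\theta+O(s^{9/8}).
\]
If $|c_{\sigma'}-c_{\tau'}|\notin[s/2,2s]$, the claim follows. Otherwise $\sigma'$ and $\tau'$ first differ at an index $m$ with $D_m$ comparable to $s$. Then $m\le\log(1/s)$. Also $D_m\ge cD_i^{4/5}$, so $m$ lies before all the blocks whose directions are used at level $i$. By \eqref{angle} and \eqref{geo}, $|\pi_\theta(c_{\sigma'}-c_{\tau'})|\ge cs/m$.
\end{proof}

\begin{lem}\label{real}
Let $X$ accompany a word $\sigma$ of level $j$ on $I=[s_1,s_2]\subset T_j$. Let $\mathfrak m(s)$ be the mass of the projectiles launched within time $\varrho_{j-1}$ of $s$. Then
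\[
\Big|\int_I\big(\E[X]-\E[c_\sigma]\big)dt\Big|\le CD_j^{1-\alpha}\big(D_j^{\alpha/6}+\mathfrak m(s_1)+\mathfrak m(s_2)\big).
\]
\end{lem}

\begin{proof}
Write $D=D_j$ and $\varrho=\varrho_{j-1}=D^{4/5-o(1)}$. We use the following fact. If two curves satisfy $|Z-Z'|\le h$, and $|\theta\cdot\dot Z|,|\theta\cdot\dot Z'|\ge\frac12$, then
\begin{equation}\label{two}
\int|\psi_\epsilon(Z)-\psi_{\epsilon'}(Z')|\,dt\le Ch^{1-\alpha}\qquad\text{for }0\le\epsilon,\epsilon'\le h.
\end{equation}
Indeed, where $|\theta\cdot Z|\le2h$ we integrate the two terms separately. Elsewhere the integrand is at most $Ch|\theta\cdot Z|^{-1-\alpha}$.

For a single projectile consider
\[
J=\int_I\big[\psi_\epsilon(X-Y)(\dot X-\dot Y)-\psi_\epsilon(c_\sigma-Y)(\dot c_\sigma-\dot Y)\big]dt .
\]
If its level $i$ is at least $j-1$, Lemma \ref{far} applies whenever $|t-t_0|\ge\varrho$. If $i\le j-2$, a whole stage of level $i+1$ separates $t_0$ from $T_j$. Then $|t-t_0|\ge\varrho_i>\varrho$, and the lemma applies on all of $I$. In both cases the times with $|t-t_0|\ge\varrho$ contribute at most
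\begin{equation}\label{tail}
D^{-o(1)}\big(D\varrho^{-\alpha}+D^{1-\alpha}|T_j|^{1-\alpha}\big)\le D^{1-\alpha+\alpha/6}.
\end{equation}
This settles the projectiles launched farther than $\varrho$ from $I$. For those launched within $\varrho$ of $s_1$ or $s_2$, we use only the bound $|J|\le CD^{1-\alpha}$, which follows from \eqref{two}.

For the remaining projectiles $[t_0-\varrho,t_0+\varrho]\subset I$. We claim that
\begin{equation}\label{J}
J=\mp\theta\int_\R\big[\psi(X(t_0)-Y(t_0)-s\theta)-\psi(c_\sigma(t_0)-Y(t_0)-s\theta)\big]ds+O(D^{1-\alpha+\alpha/6}).
\end{equation}
The proof of Lemma \ref{far} applies to the straight lines in \eqref{J} as well. So the part $|s|\ge\varrho$ of this integral is bounded as in \eqref{tail}. It remains to compare the parts $|t-t_0|\le\varrho$ and $|s|\le\varrho$.

If $|Y(t_0)-c_\sigma(t_0)|\ge4\varrho$, all distances there exceed $\varrho$, and both parts are bounded as in \eqref{tail}. Otherwise \eqref{F1} and \eqref{geo} give $|\dot c_\tau(t_0)-\dot c_\sigma(t_0)|\le C\varrho^{1-\alpha}$. For $|t-t_0|\le\varrho$ both relative velocities are then $\mp\theta+O(\varrho^{1-\alpha})$, and both relative paths lie within $C\varrho^{2-\alpha}$ of the straight lines. By \eqref{two} the error is at most
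\[
C\varrho^{(2-\alpha)(1-\alpha)}+C\varrho^{2(1-\alpha)}\le D^{1-\alpha+\alpha/6}.
\]
This proves \eqref{J}.

Now integrate the main term of \eqref{J} over all $t_0\in I$ and all $y\in\theta^\perp$, and sum over the shears. By \eqref{rep} the result is exactly $\int_I(u(t,X)-u(t,c_\sigma))\,dt$. In doing so we have added launch times near $s_1,s_2$ and the discarded offsets. They carry a mass of at most $\mathfrak m(s_1)+\mathfrak m(s_2)+CD^{1/10}$, and the main term is $O(D^{1-\alpha})$. The total mass of the projectiles is less than $1$, so the lemma follows.
\end{proof}

If $s$ belongs to a stage whose level is within $C\sqrt j$ of $j$, the bound on the launch rate gives
\begin{equation}\label{ends}
\mathfrak m(s)\le D_j^{4/5-\alpha-o(1)}\le D_j^{1/4}.
\end{equation}

\step{Step 6. Motion of the core.} Fix an admissible triple. For a word $\sigma$ of level $k$ let
\[
\mathcal D_\sigma=\sum_{\sigma'\ne\sigma}M_k\,\psi_\epsilon(c_\sigma-c_{\sigma'})(\dot c_\sigma-\dot c_{\sigma'}),
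\]
where the sum runs over words of level $k$. At the time $t_{k_0}^-$ each cell of level $k_0$ is an atom at $(c_\sigma,\dot c_\sigma)$. During a stage of level $k$, a particle $x=c_\sigma+\xi$ of the cell $\sigma$ moves according to
\begin{equation}\label{core}
\ddot\xi=F^{\rm core}(t,x,\dot x)-\mathcal D_\sigma+\hat u(t,x)+\E[x]-\E[c_\sigma].
\end{equation}
Here $F^{\rm core}$ is the force in \eqref{rev} generated by the core. The field $\hat u$ is $u$ with the amplitudes $q$ replaced by feedback amplitudes $\hat q$, defined below. Both $x$ and $\dot x$ are continuous from one stage to the next. We depart from \eqref{core} only at the onset of each explosion and on $T_K$, as described below.

In the rest of this step we use the units of level $k$. Suppose that $|\xi|\le C_*+2$ and that $|\dot\xi|$ is polynomial, for all particles. This will be maintained by continuity. The force exerted by the other cells, minus $\mathcal D_\sigma$, is $\mathcal I+\mathcal R$, where
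\[
\mathcal I=\sum_{\sigma'\ne\sigma}\int_{\sigma'}\psi_\epsilon(x-x')(\dot\xi-\dot\xi'),\qquad
\mathcal R=\sum_{\sigma'\ne\sigma}\int_{\sigma'}\big[\psi_\epsilon(x-x')-\psi_\epsilon(c_\sigma-c_{\sigma'})\big](\dot c_\sigma-\dot c_{\sigma'}).
\]
The integrals are taken with respect to mass. By \eqref{scales} and \eqref{geo},
\begin{equation}\label{I}
|\mathcal I|\le Ck^{-20}\max|\dot\xi|,\qquad\int|\mathcal R|\,dt\le C\sum_{j<k}\frac{B_j}{B_k}D_j^\gamma\le CD_{k-1}^\gamma .
\end{equation}
Together with \eqref{local}, Lemma \ref{real} and \eqref{ends}, this turns \eqref{core} into
\begin{equation}\label{red}
\ddot\xi=(\text{force of the own cell})+u_k(t,\xi)+(\text{individual forces with amplitudes }\hat q)+\mathcal I+\dot N,
\end{equation}
where $N$ is negligible, uniformly over the stage and over the particles.

\medskip\emph{Explosions.} Assume that each cell of level $k$ starts its stage as an atom with negligible $(\xi,\dot\xi)$. We show that it ends the stage as two atoms, the cells $\sigma\pm$, with $(\xi,\dot\xi)=(\pm\theta,0)+{}$negligible, where $\theta=\theta_{b(k)}$. The final error will not depend on the initial one, so this can be iterated.

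Let $\bar\xi\pm z$ be the positions of the two atoms. On $[0,1+\eta]$, the \emph{onset}, we prescribe $z=r(t)\theta$ and let $\bar\xi$ move with the mean of the accelerations \eqref{core}. Afterwards both atoms obey \eqref{core}. We argue by continuity, assuming that all $|\dot\xi|$ are bounded by $1+\max|\dot r|$. By \eqref{I} and \eqref{red}, $(\bar\xi,\dot{\bar\xi})=O(k^{-20})$ up to $t_2$.

On $[1+\eta,t_1]$ we have $u=\hat u=0$, and all launch times are at a distance of at least $c$. So Lemma \ref{far} applies to every projectile. Subtracting the equations of the two atoms gives
\begin{equation}\label{zz}
\ddot z=\psi_\epsilon(2z)\dot z+O\big(\beta(t)(|z|+|\dot z|)\big),\qquad\int\beta\,dt\le Ck^{-20}.
\end{equation}
Here $\beta$ is the Lipschitz constant in $(x,v)$ of the force of the other cells and of the projectiles. The cells are estimated as in \eqref{I}. The projectiles contribute a negligible amount, as in \eqref{tail}.

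As long as $|z|\le C|\dot z|$, equation \eqref{zz} keeps the direction of $\dot z$ within $O(k^{-20})$ of $\theta$. Then the arc length $s$ of $z$ from the origin satisfies $z=s(\theta+O(k^{-20}))$. The ratio $\mu=(1-\alpha)2^\alpha s^{\alpha-1}\dot s$ starts at $1$ and satisfies
\[
\frac d{dt}\log\mu=(2s)^{-\alpha}\big(1-\mu+O(k^{-20})\big)+O(\beta).
\]
The first term is restoring whenever $|1-\mu|\ge Ck^{-20}$, so $\mu=1+O(k^{-20})$. This closes the assumption $|z|\le C|\dot z|$ and gives $s=(1+O(k^{-20}))\,r$. On $[t_1,t_2]$ the two-body force is Lipschitz near the intended motion. Gronwall's lemma, applied to $(\xi,\dot\xi-N)$, shows that at $t_2$ both atoms are within $O(k^{-20})$ of $\pm(r\theta,\dot r\theta)$.

On $[t_2,t_3]$ let $\xi^*_\pm$ be $\pm r\theta$ plus a cubic polynomial. The polynomial is chosen so that $\xi^*_\pm$ has the position and velocity of the atom at $t_2$, and the state $(\pm\theta,0)$ at $t_3$. It is $O(k^{-20})$. For each atom define
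\[
\hat q=\ddot\xi^*_\pm-\big[(\text{force of the own cell})+u_k(t,\xi)+\mathcal I\big].
\]
Then \eqref{red} reads $\ddot\xi=\ddot\xi_\pm^*+\dot N$, so $\xi-\xi^*_\pm$ is negligible in $C^1$. The bracket equals $\pm\ddot r\theta+O(k^{-20})$. Hence $\hat q=O(k^{-20})$, and \eqref{q1} holds for $\hat q$.

\medskip\emph{The interval $T_K$.} Here we prescribe the motion. Relative to its frame, each atom of level $K$ is spread into the uniform distribution on the row of level $K$. Each particle follows the cubic polynomial determined by its initial and final position and velocity. The speeds and accelerations are polynomial in the units of level $K$.

\medskip\emph{Heating.} We prove the following by downward induction on $k$.
\begin{itemize}
\item[$(*_k)$] At the time $t_k^+$, relative to $(c_\sigma,\dot c_\sigma)$, each cell of level $k$ is supported in the row of level $k$. All boxes of the row carry the same mass. In each of them the density is at most $\Gamma_k$ times its mean over the box.
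\end{itemize}
Here $\Gamma_K=1$ and $\Gamma_k=(1+Ck^{-2})\Gamma_{k+1}$, so $\Gamma_k\le2$.

Assume $(*_{k+1})$. Then a cell of level $k$ consists of $n$ \emph{grains} of mass $1/n$. By \eqref{F1} they lie in the input boxes, up to negligible shifts. On $\HH$ we use the feedback
\[
\hat q_i=\frac1n\sum_{j\ne i}\psi(p_i-p_j)\,\bar v_j,
\]
where $\bar v_j$ is the mean of $\dot\xi$ over the grain $j$ of the same cell.

For a particle of the grain $i$ write $(\xi,\dot\xi)=\Phi_i(t)\zeta(t)$. We argue by continuity, assuming that $\zeta\in(1+\frac\delta2)\Q$ for all particles in all cells. Then $\hat q$ satisfies \eqref{q2}, and
\[
\dot\zeta=(\nabla\Phi_i)^{-1}(0,\mathcal F+\dot N),
\]
where $\mathcal F+\dot N$ is the difference of the right-hand sides of \eqref{red} and \eqref{model}. By Lemma \ref{prog}(a) and an integration by parts, $\dot N$ changes $\zeta$ by a negligible amount.

The divergence of the vector field of \eqref{core} is nonnegative. On $\HH$ it is at least $d\lambda(1-CnL)$, because of the other grains of the same cell. The volume of $\Phi_i(t)\Q$ grows at the rate $d\lambda1_\HH$. By \eqref{A}, the density of the grain $i$ is therefore at most
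\begin{equation}\label{dens}
\frac{(1+\delta)\,\Gamma_{k+1}}{n\,|\Phi_i(t)\Q|}.
\end{equation}

Outside $\HH$, \eqref{dens} and Lemma \ref{prog}(b) bound the spatial density of the cell by $k^{C_0}\ell_k^{-d}$. Its potential $\psi*\rho$ is then at most $k^{C_0}\ell_k^{-\alpha}$. Thus $|\mathcal F|\le k^{C_0}\ell_k^{-\alpha}U_k/\ell_k$, and $\zeta$ changes by at most
\[
k^{C_0}\ell_k^{-\alpha}/U_k\le k^{C_0}n^{-1}.
\]

On $\HH$, the other grains of the cell exert the force
\[
\frac1n\sum_{j\ne i}\psi(p_i-p_j)(\dot\xi-\bar v_j)+O(nL\,U(t))=\lambda\dot\xi-\hat q_i+O(nL\,U(t)).
\]
The individual force cancels the term $-\hat q_i$. By \eqref{dens}, the own grain exerts a force $O(n^{-1}\ell(t)^{-\alpha}U(t))$. Finally $\mathcal I=O(k^{-20}U(t))$. By Lemma \ref{prog}(c), $\zeta$ changes on $\HH$ by at most
\[
C(nL+k^{-20})\log k+Cn^{-1}\Theta L^{-\alpha}.
\]

By \eqref{A} the total change of $\zeta$ is $O(k^{-5})$, which is much smaller than $\delta$. This closes the continuity argument. Since $(1+\frac\delta2)(1-\delta)<1$, every grain ends inside its own slab. Now \eqref{dens} gives $(*_k)$.

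\step{Step 7. The fixed point.} With an admissible triple we associate a new triple $(\hat c,\hat q,\hat Y)$.
\begin{itemize}
\item The amplitudes $\hat q$ are those of Step 6.
\item The frames solve $\ddot{\hat c}_\sigma=\E[c_\sigma]+\mathcal D_\sigma$, with the initial conditions of Step 4.
\item The path $\hat Y$ solves $\ddot{\hat Y}=(F^{\rm core}+F^Y)(t,\hat Y,\dot{\hat Y})$ with the data \eqref{launch}. We record its acceleration.
\end{itemize}
We check that the new triple is admissible. For $\hat q$ this was done in Step 6.

\emph{Projectiles.} The total mass is at most $2M_{k_1}$. The core and the frames are slow, while a projectile has velocity close to $\pm\theta$. So the relative path $Z$ of a projectile and a core particle or a frame satisfies $|\theta\cdot\dot Z|\ge\frac12$, and hence $\int_I\psi(Z)|\dot Z|\le C|I|^{1-\alpha}$. For two projectiles the same bound follows from Lemma \ref{pes}. By continuity in time starting from $t_0$, we get $\int_I|\ddot{\hat Y}|\le CM_{k_1}|I|^{1-\alpha}$. This gives \eqref{Y}.

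\emph{Condition \eqref{F2}.} In the same way $\int_I|F^Y(t,c_\sigma,\dot c_\sigma)|\le CM_{k_1}|I|^{1-\alpha}$. During a stage of level $j$ we have $|u|\le D_j^{1-2\alpha-o(1)}\le1$. Also $|\mathcal D_\sigma|\le C\sum_jD_j^{1-2\alpha}\le1$. Hence
\begin{equation}\label{cacc}
\int_I|\ddot{\hat c}_\sigma|\le|I|^{1-\alpha}.
\end{equation}

\emph{Conditions \eqref{F1}.} Let $\tau$ be a child of a word $\sigma$ of level $k$, and write $D=D_k$. The sum $\mathcal D_\tau$ contains the term of the sibling of $\tau$. Its other terms are those of $\mathcal D_\sigma$, with each word replaced by its children. By \eqref{F1} and \eqref{geo},
\[
\int_{T_{k+1}}|\mathcal D_\tau-\mathcal D_\sigma|\le C\sum_{j\le k}B_jD^{1+\gamma}+CD\sum_{j<k}B_jD_j^\gamma\le CB_kD^{1+\gamma}.
\]
The curve $c_\tau$ accompanies $\sigma$. So Lemma \ref{real} on $[t_{k+1}^-,t]$ and \eqref{ends} give
\[
|\dot{\hat e}_\tau(t)|\le CD^{1-\alpha}\big(D^{\alpha/6}+\mathfrak m(t)\big)+CB_kD^{1+\gamma}.
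\]
We have $\mathfrak m\le M_{k_1}$ and $B_kD^{1+\gamma}=M_kD^{1-\alpha+\gamma}$. This gives the second condition in \eqref{F1}. By \eqref{ends} and $\gamma<\alpha/6$, it also gives the third. For the first we use $\int\mathfrak m\,dt\le2\varrho_{k-1}$ and $B_k|T_{k+1}|\le k^{-10}$:
\[
\int_{T_{k+1}}|\dot{\hat e}_\tau|\le C2^kD^{1+\alpha/6}+CD^{1-\alpha}\varrho_{k-1}+Ck^{-10}D^{1+\gamma}\le D^{1+\gamma}.
\]

For fixed $K$ there are finitely many stages, and the weight is smooth. The equations for the core and for $\hat Y$ are therefore Lipschitz on the relevant sets, and the map is continuous. Its range is relatively compact. Indeed, the $\dot{\hat c}_\sigma$ are uniformly H\"older, the $\hat q$ are uniformly Lipschitz, and $\ddot{\hat Y}$ is equicontinuous in time and label. By Schauder's theorem there is a fixed point.

At the fixed point $\hat u=u$. Adding $\ddot c_\sigma=\E[c_\sigma]+\mathcal D_\sigma$ to \eqref{core}, we obtain
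\[
\ddot x=(F^{\rm core}+F^Y)(t,x,\dot x).
\]
The intended field has cancelled out. Thus core and projectiles together solve \eqref{rev} with the weight $\psi_\epsilon$, except for the prescribed motions of the core.

\step{Step 8. Passage to the limit.} The prescribed motions amount to an additional force $\varphi$ on the core.

During an onset of level $k$, the estimates leading to \eqref{zz} give $\int|\varphi|\le C\dot r(1+\eta)M_kD_k^{1-\alpha}$. The sum over $k$ tends to $0$ as $K\to\infty$. On $T_K$, the integral of $|\ddot x|$ tends to $0$, by \eqref{cacc} and the polynomial bounds. So does the integral of the true force, by Lemma \ref{pes}. Hence $\|\varphi\|_{L^1}\to0$ uniformly.

We restore the original direction of time and apply Lemma \ref{comp}. This gives a weak solution of \eqref{kin} with bounded support. Its initial time corresponds to $t_{k_0}^+$ and its final time to $t_{k_0}^-$. At the final time the core consists of $N=2^{k_0-k_1}$ atoms of mass $M_{k_0}$, the same for every $K$.

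Consider the initial time. By $(*_{k_0})$ the density of the core is bounded independently of $K$. Next take the projectiles of level $k$ that belong to one shear and one launch time. Because of the parameters $y'$ and $w$, they have at launch a density in $\R^{2d}$ bounded by $D_k^{-C}$, per unit of launch time. The time $t^+_{k_0}$ follows all launches in the reversed evolution, and that evolution does not increase densities. We integrate over the launch times and sum over the shears. At $t_{k_0}^+$ the projectiles of level $k$ thus have a density bounded by $D_k^{-C}$, uniformly in $K$.

Passing to a further subsequence and using \eqref{mass}, we find
\[
f_0=f_0'+\sum_{k\ge k_0}h_k,\qquad f_0'\in L^\infty,\quad\int f_0'=M_{k_1},\qquad0\le h_k\le D_k^{-C},\quad\int h_k\le k^{-4}M_{k_1}.
\]
In particular $f_0$ is absolutely continuous. Apply the convexity of $s\mapsto s\log(2+s)$ with weights proportional to $k^{-2}$. It shows that the entropy is finite, because
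\[
\sum_kk^{-4}\log\big(2+Ck^2D_k^{-C}\big)\le C\sum_kk^{-3}\log k<\infty .
\]
For large $b_0$ the projectiles carry at most the fraction $\kappa$ of the mass. By a change of units we make the total mass and the final time equal to $1$.

It remains to continue the solution beyond $t=1$. Solve \eqref{kin} with the weight $\psi_\epsilon$ and the datum $f_1$ by characteristics \cite{HL}. The velocities stay in their initial convex hull, and each atom follows a single curve. Lemma \ref{comp} and a diagonal argument give a weak solution on $[1,\infty)$ in which these curves converge and keep their masses. Theorem \ref{main} is proved. \qed

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{pes}]
The field $H(x)=x(|x|^2+\epsilon^2)^{-\beta/2}$ satisfies $\nabla H\ge(1-\beta)(|x|^2+\epsilon^2)^{-\beta/2}I$. It is $(1-\beta)$-H\"older, uniformly in $\epsilon$. For $t_0\in I$, the first integral is therefore at most
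\[
\frac1{1-\beta}\int_I\dot Z\cdot\frac d{dt}\big[H(Z)-H(Z(t_0))\big]dt\le C\big(R+\|\ddot Z\|_{L^1}\big)(R|I|)^{1-\beta}.
\]
The second bound follows from the case $\beta=2\alpha$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{comp}]
Let $V_K<\infty$ be the supremum of $\|\ddot x\|_{L^1}$ over the curves. Lemma \ref{pes} gives $V_K\le o(1)+C(1+V_K)^{1/2}$, so $V_K$ is bounded. By the same lemma, $|\dot x(t)-\dot x(s)|\le C|t-s|^{1-\alpha}+o(1)$. Hence a subsequence of $\Pi_K$ converges weakly on $C^1([0,T])$ to a measure carried by a bounded subset of $C^{1,1-\alpha}$.

Fix $\beta\in(2\alpha,1)$. Lemma \ref{pes} bounds $\int_0^T\!\iint(|x-y|^2+\epsilon^2)^{-\beta/2}|v-w|^2df^K_tdf_t^Kdt$ uniformly in $K$ and $\epsilon$. By monotone convergence the bound holds for the limit with $\epsilon=0$. This gives point 2 of Definition \ref{def}. By the Cauchy--Schwarz inequality, the region $|x-y|\le s$ contributes $O((s+\epsilon_K)^{\beta/2-\alpha})$ to the force term of the weak formulation, and $O(s^{\beta/2-\alpha})$ in the limit. Away from this region the integrands are continuous and converge uniformly. This gives point 3.
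\end{proof}

\begin{proof}[Proof of Lemma \ref{flux}]
By scaling, the inner integral in \eqref{rep} equals
\[
-c_\alpha\big(|\pi_\theta x-y|^{1-\alpha}-|\pi_\theta x'-y|^{1-\alpha}\big),\qquad c_\alpha=\int_\R\big(|s|^{-\alpha}-(1+s^2)^{-\alpha/2}\big)ds>0 .
\]
On $\R^{d-1}$, the Fourier transform of $|y|^{1-\alpha}$ is, away from the origin, a nonzero multiple of $|\xi|^{\alpha-d}$. Let $\nu$ be the corresponding multiple of $(-\Delta)^{(d-\alpha)/2}g$. Away from the origin the kernel of this operator is a multiple of $|y|^{\alpha+1-2d}$. This gives the bounds on $\nu$, and shows that $|\cdot|^{1-\alpha}*\nu$ converges absolutely.

The function $c_\alpha|\cdot|^{1-\alpha}*\nu-g$ has a Fourier transform supported at the origin, and it grows sublinearly. It is therefore constant, which proves \eqref{rep}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
Put $P=\left(\begin{smallmatrix}0&I\\0&0\end{smallmatrix}\right)$ and $N_G=\left(\begin{smallmatrix}0&0\\G&0\end{smallmatrix}\right)$. Let $\mathcal S$ be the semigroup generated by the matrices $e^{t(P+N_G)}$ with $t\ge0$ and ${\rm tr}\,G=0$. We have
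\[
[P,N_G]={\rm diag}(G,-G),\qquad[[P,N_G],N_G]=-2N_{G^2},\qquad[P,[P,N_G]]=-2\left(\begin{smallmatrix}0&G\\0&0\end{smallmatrix}\right).
\]
So the generated Lie algebra contains both off-diagonal blocks in full, and it equals $\mathfrak{sl}(2d,\R)$. The accessibility theorem \cite{JS} states that a semigroup generated in this way has nonempty interior in the connected Lie group of the generated algebra.

The closure $\bar{\mathcal S}$ contains the free flights $\mathsf F_t=e^{tP}$, $t\ge0$, and the kicks $\mathsf K_G=e^{N_G}$. Take a small traceless diagonal $G$ with nonzero entries $g_i$. For $t>0$, the product $\mathsf F_t\mathsf K_G\mathsf F_t\mathsf K_{-G}$ acts on the plane $(x_i,v_i)$ with determinant $1$ and trace $2-t^2g_i^2\in(-2,2)$. Its powers therefore accumulate at the identity, and its inverse lies in $\bar{\mathcal S}$. Hence $\mathsf F_{-t}\in\bar{\mathcal S}$.

Flights and kicks generate $SL(2d,\R)$ as a group, so $\mathcal S$ is dense. For any $\mathsf A$, the open set $\mathsf A({\rm int}\,\mathcal S)^{-1}$ then meets $\mathcal S$, and so $\mathsf A\in\mathcal S$.

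Let $\mathcal S_m$ be the compact set of products of $m$ generators with $t,|G|\le m$. By Baire's theorem some $\mathcal S_m$ has nonempty interior. Finitely many of its translates cover a given compact set, which proves the uniform bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{move}]
Let $\theta$ be one of the directions, and let $\xi\perp\theta$ be a unit vector. Consider $n$ sets in the ball of radius $C\Lambda$ of phase space, on which the values of $\xi\cdot x$ lie in intervals at least $\delta$ apart. Given numbers $|h_i|\le C\Lambda$, choose a smooth function $h$ equal to $h_i$ on the $\frac\delta4$-neighborhood of the $i$th interval.

Apply the force $\Delta^{-1}\theta h(\xi\cdot x)$ for the time $\Delta=c\delta/\Lambda$. Before and after it, apply $\mathsf F_{-\Delta/2}$, using Lemma \ref{lin}. The force is constant along each trajectory. So the net effect is exactly the translation of the $i$th set by $h_i(0,\theta)$.

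The group $SL(2d,\R)$ acts transitively on pairs that consist of a nonzero functional and a nonzero vector in its kernel. We conjugate by such matrices, again using Lemma \ref{lin}. In this way, if the cubes are separated in one coordinate of $\R^{2d}$, we can translate them independently along any other coordinate.

First use the first coordinate to make the second coordinate of the $i$th center equal to $4i$. Then use the second coordinate to bring the first to its final value. Finally use the first coordinate to adjust all the others. This takes $2d+1$ operations. We cut off all profiles outside the ball of radius $C\Lambda$, and the stated bounds follow.
\end{proof}

\end{document}
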